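\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cala}{\mathcal A}
\newcommand{\calf}{\mathcal F}
\newcommand{\calh}{\mathcal H}
\newcommand{\call}{\mathcal L}
\newcommand{\caln}{\mathcal N}
\newcommand{\cals}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\VPC}{\mathrm{VPC}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SCZ}{(SC_{\mathcal Z})}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Flexible vertices of JSJ decompositions\\ of finitely generated groups}
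\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a JSJ decomposition of a finitely presented group over slender subgroups, every flexible vertex group is slender or quadratically hanging. We study this statement for groups which are only finitely generated, relative to an arbitrary family of subgroups.

We prove it whenever some finite index subgroup contains no allowed edge group mapping onto the infinite dihedral group, and we show that it is false in general. Over virtually polycyclic subgroups of Hirsch length at most $n$, it holds for all finitely generated groups if and only if $n\le1$, and for all torsion-free ones if and only if $n\le2$.
\end{abstract}

\section*{Introduction}

Incompressible tori of a 3-manifold which cross in an essential way lie in a Seifert fibered piece, so they come from curves on a 2-orbifold. The analogous phenomenon for splittings of groups was established in \cite{RS,DS,FP}. We use the formulation given by Guirardel and Levitt \cite{GL}, which we first recall.

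\subsection*{Flexible vertices}

Fix a finitely generated group $G$ and two families of subgroups $\cala$ and $\calh$. We consider actions of $G$ on trees with edge stabilizers in $\cala$ and with all groups of $\calh$ elliptic. A subgroup is \emph{universally elliptic} if it fixes a point in all these trees, and a tree is universally elliptic if its edge stabilizers are. A \emph{JSJ tree} is a universally elliptic tree which maps equivariantly to all the others. A vertex stabilizer of a JSJ tree is \emph{flexible} if it is not universally elliptic.

A group is \emph{slender} if all its subgroups are finitely generated. A vertex group is \emph{quadratically hanging} (QH) if its quotient by a normal subgroup, the \emph{fiber}, is the fundamental group of a compact hyperbolic 2-orbifold attached along its boundary. The following theorem requires $\cala$ to satisfy one of two stability conditions, $(SC)$ or $\SCZ$, recalled in Subsection \ref{ss_trees}. The family of all slender subgroups satisfies $(SC)$, and so does the family $\VPC_{\le n}$ of virtually polycyclic subgroups of Hirsch length at most $n$.

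\begin{thm*}[\cite{FP}; {\cite[Theorems 6.2 and 6.5]{GL}}]
Let $\cala$ be a family of slender groups satisfying $(SC)$ or $\SCZ$. Suppose that $\calh$ is a finite family of finitely generated subgroups, and that $G$ is finitely presented relative to $\calh$. Then flexible vertex groups of JSJ trees are slender or QH.
\end{thm*}

\subsection*{Finite generation}

Finite presentation plays two roles in the theory. It guarantees that a JSJ tree exists, and here it cannot be dropped \cite{Dun93}. It is used a second time to describe flexible groups, because one has to know that the orbifold being constructed stops growing. This paper is about the second role.

For finitely generated groups, the known substitute is acylindrical accessibility \cite{Sel,Wei}. It gives the description for cyclic splittings (\cite[Theorem 8.6]{GL}, see also the quadratic decomposition of \cite{RS}), and under uniform acylindricity assumptions \cite[Theorems 8.1 and 8.7]{GL}. In these results the fibers are finite of bounded order. An infinite fiber fixes unbounded subtrees, so acylindricity fails. Our first result allows such fibers.

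\begin{thmi}\label{main}
Let $G$ be finitely generated, let $\calh$ be any family of subgroups, and let $\cala$ be a family of slender groups satisfying $(SC)$ or $\SCZ$ with fibers in $\calf$. Assume one of the following:
\begin{enumerate}
\item $G$ has a finite index subgroup $G_0$ such that no group of $\cala$ contained in $G_0$ maps onto the infinite dihedral group $D_\infty$;
\item $\cala\subset\VPC_{\le1}$;
\item $G$ is torsion-free and $\cala\subset\VPC_{\le2}$;
\item $G$ is finitely presented.
\end{enumerate}
Then every flexible vertex group of a JSJ tree over $\cala$ relative to $\calh$ is slender, or QH with fiber in $\calf$.
\end{thmi}

The main cases are (1) and (3). Assumption (1) is automatic under $\SCZ$, so Theorem 6.5 of \cite{GL} holds for all finitely generated groups and all $\calh$. Assumption (3) covers splittings over the fundamental groups of the torus and the Klein bottle.

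One would like to remove the assumptions (1)--(4) altogether. This is impossible. Recall that a group is \emph{small} if it has no non-abelian free subgroup.

\begin{thmi}\label{counter}
For $d=1,2$ there is a finitely generated group $G=H*_BL$, torsion-free if $d=2$, with the following properties.
\begin{enumerate}
\item This amalgam is a JSJ decomposition over any family $\cala$ of small subgroups containing $\VPC_{\le d+1}$ (with $\calh=\emptyset$), and $L$ is flexible.
\item $L$ is not small, and does not map onto the fundamental group of a compact hyperbolic 2-orbifold. In particular it is neither slender nor QH.
\end{enumerate}
\end{thmi}

\begin{cori}
The statement ``flexible vertex groups of JSJ trees over $\VPC_{\le n}$ are slender or QH'' holds for all finitely generated groups if and only if $n\le1$. It holds for all finitely generated torsion-free groups if and only if $n\le2$.
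\end{cori}

\subsection*{Towers}

A flexible group which is neither slender nor QH contains a \emph{tower}: an increasing sequence of QH vertex groups with a common fiber $F$, whose orbifolds have unbounded complexity. Theorem \ref{obstr} restricts towers in arbitrary finitely generated groups. The fiber must be infinite, the orbifolds must have mirrors, and they must have corner reflectors if $F$ is virtually cyclic.

The idea for the assertion about mirrors is to kill $F$. There is no obvious reason for the orbifold groups to survive, since conjugates of $F$ may generate a large subgroup of the adjacent vertex groups. But a shortest relation witnessing a collapse can be pushed to the boundary of every orbifold of the tower, and only a reflection can stay on the boundary forever. In Theorem \ref{counter} the orbifolds exhaust an infinite strip, one side of which is a chain of mirrors meeting at angles $\pi/3$.

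We make no claim about the existence of JSJ trees, and we do not classify the flexible groups which fail to be QH.

\subsection*{Contents of the paper}

$\bullet$ Section \ref{s_prel} states the results that we quote, and two lemmas about orbifolds.

$\bullet$ Section \ref{s_tower} constructs towers and deduces Theorem \ref{main} from Theorem \ref{obstr}.

$\bullet$ Sections \ref{s_mirror} and \ref{s_vc} prove Theorem \ref{obstr}.

$\bullet$ Section \ref{s_ex} proves Theorem \ref{counter}. It only depends on Section \ref{s_prel}.

\subsection*{What is new}

Towers are built from the regular neighborhoods of \cite{FP,GL}. Case (2) of Theorem \ref{main} is a small variation on \cite[Subsection 8.1.3]{GL}, and case (4) is an application of \cite{BF}. The new arguments are those of Sections \ref{s_mirror} to \ref{s_ex}. Section \ref{s_vc} uses the tree of cylinders of \cite{GL11}. The direct limit in Section \ref{s_ex} is a folding sequence in the sense of Dunwoody \cite{Dun98} (see also \cite{DJ}). The way we prove surjectivity, and control actions on trees by halving distances, is adapted from Minasyan \cite{Min}. Dihedral quotients of slender groups are also excluded in the work of Louder and Touikan on hierarchies \cite{LT}.

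\section{Preliminaries}\label{s_prel}

\subsection{Trees}\label{ss_trees}

The group $G$ is always finitely generated, $\cala$ is closed under conjugation and passing to subgroups, and $\calh$ is arbitrary. Actions on trees are simplicial and have no inversions. Unless another action is specified, a \emph{tree} is a minimal $G$-tree with edge stabilizers in $\cala$ in which the groups of $\calh$ are elliptic. If edge stabilizers are finitely generated, so are vertex stabilizers.

The family $\cala$ satisfies $(SC)$ \emph{with fibers in $\calf$} if the following hold whenever $F\lhd A<G$:
\begin{itemize}
\item if $A\in\cala$ and $A/F$ is isomorphic to $\Z$ or $D_\infty$, then $F\in\calf$;
\item if $F\in\calf$ and $A/F$ is a quotient of $\Z$ or $D_\infty$, then $A\in\cala$.
\end{itemize}
Condition $\SCZ$ is obtained by deleting $D_\infty$ from both items, and requiring that no group of $\cala$ map onto $D_\infty$.

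A vertex is \emph{redundant} if it has valence 2 and its stabilizer fixes both incident edges. We call an action \emph{proper} if no vertex stabilizer fixes an edge. A proper action is minimal and has no redundant vertex. An action is \emph{$(k,C)$-acylindrical} if segments of length $k+1$ have pointwise stabilizers of order at most $C$.

\begin{thm}[{\cite[Theorem 1]{Wei}}]\label{weid}
If a group generated by $n$ elements has a minimal $(k,C)$-acylindrical action with no redundant vertex, and $k\ge1$, then there are at most $(2k+1)Cn$ orbits of edges.
\end{thm}

\subsection{Quadratically hanging vertices}

A vertex $q$ with stabilizer $Q$ is \emph{QH with fiber $F$} if $Q/F=\pi_1(\Sigma)$, where $\Sigma$ is a compact hyperbolic 2-orbifold with geodesic boundary, and the image in $\pi_1(\Sigma)$ of each incident edge stabilizer, and of each $Q\cap gHg\m$ with $H\in\calh$, is finite or contained in a boundary subgroup. Mirrors are not part of the boundary, so a boundary component is a circle or a segment. It is \emph{used} if its group contains with finite index the image of an incident edge stabilizer or of a conjugate of a group of $\calh$. We say that $G$ is QH if the vertex of the trivial tree is.

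By a \emph{geodesic} we mean an essential simple closed geodesic of $\Sigma$ \cite[Subsection 5.1.2]{GL}. A \emph{family} of geodesics consists of pairwise disjoint ones. Given a lift of a geodesic $\gamma$ to the universal cover $\tilde\Sigma$, let $Q_\gamma\subset Q$ be the group preserving this lift and each of its sides. Then $Q_\gamma/F$ is $\Z$ or $D_\infty$.

A family $\call$ defines a $Q$-tree, which one can use to refine the given tree at $q$. Collapsing the original edges yields the $G$-tree \emph{dual to $\call$}. It has $|\call|$ orbits of edges. An edge dual to a one-sided geodesic is subdivided to avoid inversions, and we call its two halves \emph{twins}. Each edge $e$ of the dual tree comes from a translate of $q$, whose fiber we denote by $F_e$.

\begin{lem}[{\cite[Proposition 5.4, Lemmas 5.11 and 5.23]{GL}}]\label{qh}\
\begin{enumerate}
\item If $F$ and all groups of $\cala$ are slender, then $F$ is universally elliptic.
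\item Let $Q$ act minimally and non-trivially on a tree, with small edge stabilizers. If $F$ is elliptic, the action factors through $\pi_1(\Sigma)$. If boundary subgroups are also elliptic, the edge stabilizers are groups $Q_\gamma$.
\item Every geodesic $\gamma$ crosses some geodesic $\delta$. If $\gamma$ crosses $\delta$, then $Q_\gamma$ is not elliptic in the tree dual to $\delta$.
\end{enumerate}
\end{lem}

\begin{lem}\label{dual}
The tree $U$ dual to a non-empty family is proper. If $e,e'$ are distinct edges of $U$ which are not twins, the image of $G_e\cap G_{e'}$ in $G_e/F_e$ has order at most $2$. In particular $U$ is $(2,2|F|)$-acylindrical if $F$ is finite.
\end{lem}

\begin{proof}
Let $\hat R$ be the refined tree. A vertex stabilizer of $U$ contains the stabilizer $A$ of a vertex of $\hat R$ lying over a translate of $q$. Either the image of $A$ in the orbifold group is not virtually cyclic, or $A$ acts cocompactly on a lift of a geodesic and swaps its sides. In both cases $A$ fixes no edge of $\hat R$, so $U$ is proper.

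Suppose that $e$ comes from $q$. The group $G_e\cap G_{e'}$ preserves the line of $\tilde\Sigma$ dual to $e$. If $e'$ also comes from $q$, it preserves a second line. Otherwise it fixes an original edge incident to $q$, so it has finite image or preserves a boundary line. Its image in $\pi_1(\Sigma)$ is therefore finite, and finite subgroups of $\Z$ or $D_\infty$ have order at most 2.
\end{proof}

\begin{lem}\label{euler}
Let $\Sigma$ be a compact hyperbolic 2-orbifold.
\begin{enumerate}
\item If $\pi_1(\Sigma)$ is generated by $n$ elements, then $|\chi(\Sigma)|\le n-1$.
\item A family of geodesics has at most $c\,|\chi(\Sigma)|$ elements, for a universal constant $c$.
\end{enumerate}
\end{lem}

\begin{proof}
A torsion-free subgroup of finite index $i$ is a surface group. Its rank is at least $1+i|\chi(\Sigma)|$, and at most $1+i(n-1)$. This gives (1).

For (2), cut $\Sigma$ along the family. A piece $S$ with $j$ boundary components satisfies $\chi(S)\le2-j/2$. It is hyperbolic, so also $\chi(S)\le-1/84$. Thus $j\le338\,|\chi(S)|$, and we sum over the pieces.
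\end{proof}

\subsection{Totally flexible groups}

\begin{dfn}[Totally flexible, \cite{GL}]
$G$ is \emph{totally flexible} if there is a non-trivial tree, but no edge stabilizer of any tree is universally elliptic.
\end{dfn}

From here to the end of Section \ref{s_vc}, the groups of $\cala$ are slender, and $(SC)$ or $\SCZ$ holds with fibers in $\calf$.

\begin{prop}[\cite{GL}]\label{rn}
Suppose that $G$ is totally flexible and not slender. Let $U$ be a non-trivial tree with no redundant vertex. There are a tree $V$, a tree $R$ with no redundant vertex, and an invariant set $\cals$ of vertices of $R$, such that:
\begin{enumerate}
\item no edge stabilizer of $U$ is elliptic in $V$, while all edge stabilizers of $R$ are elliptic in both $U$ and $V$;
\item each $v\in\cals$ is QH with fiber in $\calf$, all its boundary components are used, and there is no mirror under $\SCZ$;
\item each edge of $R$ has an endpoint in $\cals$, and is fixed by the fiber of any such endpoint;
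\item $U$ is obtained by refining $R$ at each $v\in\cals$ along a non-empty family of geodesics, and collapsing the edges of $R$.
\end{enumerate}
\end{prop}

The tree $V$ is given by Propositions 6.28 and 6.35 of \cite{GL}. The tree $R$ is the regular neighborhood of $U$ and $V$ (Propositions 6.19, 6.25 and 6.27), with its redundant vertices erased. These results are proved there for finitely generated $G$ and arbitrary $\calh$; see the end of \cite[Subsection 6.1]{GL}.

\section{Towers}\label{s_tower}

In this section we iterate Proposition \ref{rn}, and we reduce Theorem \ref{main} to a statement about the resulting sequence of trees.

\subsection{Construction}

We first observe that fibers are determined by edge stabilizers.

\begin{lem}\label{fiber}
Let $F\lhd A$ be subgroups of $G$, with $F$ universally elliptic and $A/F$ isomorphic to $\Z$ or $D_\infty$. If $A$ is not elliptic in a tree $S$, all elements of infinite order modulo $F$ are hyperbolic in $S$.

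Hence, if $A$ is not universally elliptic, its universally elliptic subgroups have finite image in $A/F$, and $F$ is the largest of them which is normal.
\end{lem}

\begin{proof}
The fixed set of $F$ is an $A$-invariant subtree. If $g\in A$ is elliptic, it fixes a point of this subtree, so $\grp{F,g}$ is elliptic. If $g$ has infinite order modulo $F$, this group has finite index and $A$ is elliptic. For the last assertion, note that $A/F$ has no non-trivial finite normal subgroup.
\end{proof}

\begin{prop}\label{tower}
Let $G$ be totally flexible, not slender, and not QH with fiber in $\calf$. There are a group $F\in\calf$ and, for each $k\ge1$, non-trivial trees $U_k,V_k,R_k$ and a vertex $q_k$ of $R_k$, with the following properties.
\begin{itemize}
\item[(T1)] $q_k$ is QH with fiber $F$. We write $Q_k$ for its stabilizer and $\Sigma_k$ for its orbifold. Each edge of $R_k$ has an endpoint in the orbit of $q_k$, and $Q_k\subset Q_{k+1}$.
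\item[(T2)] $U_k$ is dual to a family $\call_k$ of geodesics of $\Sigma_k$. No edge stabilizer of $U_k$ is elliptic in $V_k$, and all edge stabilizers of $R_k$ are.
\item[(T3)] $U_{k+1}$ is a refinement of $R_k$ at $q_k$ along a family containing $\call_k$. It collapses onto $U_k$ and onto $R_k$, with no edge surviving in both. In particular $|\call_k|\ge k$.
\item[(T4)] If $e$ is an edge of $U_k$ or $R_k$, the largest universally elliptic normal subgroup $F_e$ of $G_e$ is conjugate to $F$, and $G_e/F_e$ is $\Z$ or $D_\infty$. For edges of $R_k$ incident to $q_k$, one has $F_e=F$.
\end{itemize}
\end{prop}

We call such a sequence a \emph{tower}.

\begin{proof}
Let $U_1$ be a one-edge splitting. It has no redundant vertex because $G$ is not slender. The trees $V_k$ and $R_k$ will always be those associated to $U_k$ by Proposition \ref{rn}. The tree $R_k$ is non-trivial since $G$ is not QH. For $k=1$ the set $\cals$ is a single orbit. We choose $q_1\in\cals$ and call $F$ its fiber. It is universally elliptic by Lemma \ref{qh}(1).

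Suppose that $q_k$ has been defined. The stabilizer of an incident edge contains $F$. Its image in $\pi_1(\Sigma_k)$ is infinite, since otherwise it would be universally elliptic. So this image has finite index in a boundary subgroup, and (T4) follows from Lemma \ref{fiber}.

Extend $\call_k$ to a maximal family $\call_k^+$, and define $U_{k+1}$ by refining $R_k$ at $q_k$ along $\call_k^+$. Each incident edge stabilizer fixes a unique vertex of the $Q_k$-tree dual to a family, so such refinements involve no choice. In particular $U_{k+1}$ collapses onto $U_k$. It has no redundant vertex, and its edge stabilizers are in $\cala$ by stability. They are all conjugate into $Q_k$.

We claim that $Q_k$ is elliptic in $R_{k+1}$. Edge stabilizers of $U_{k+1}$ are elliptic in $R_{k+1}$, and all boundary components of $\Sigma_k$ are used, so Lemma \ref{qh}(2) applies. If the claim fails, some $Q_\delta\subset Q_k$ fixes an edge of $R_{k+1}$, so it is elliptic in $U_{k+1}$ and in $V_{k+1}$. If $\delta\in\call_k^+$, then $Q_\delta$ is an edge stabilizer of $U_{k+1}$ and is not elliptic in $V_{k+1}$. Otherwise $\delta$ crosses $\call_k^+$ by maximality, and $Q_\delta$ is not elliptic in $U_{k+1}$. This proves the claim.

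Let $q_{k+1}$ be a vertex of $R_{k+1}$ fixed by $Q_k$. An edge stabilizer of $U_{k+1}$ fixes no edge of $R_{k+1}$, since it is not elliptic in $V_{k+1}$. Its only fixed point is therefore the QH vertex from which the edge comes. As all these groups are conjugate into $Q_k$, the set $\cals$ is the orbit of $q_{k+1}$. Finally, take $\gamma\in\call_k$. By Lemma \ref{fiber}, both $F$ and the fiber of $q_{k+1}$ are the largest universally elliptic normal subgroup of $Q_\gamma$, so they are equal.
\end{proof}

\subsection{Constraints on towers}

\begin{thm}\label{obstr}
Any tower in a finitely generated group $G$ has the following properties.
\begin{enumerate}
\item For every finite index subgroup $G_0\subset G$, there is an edge $e$ of some $U_k$ such that the image of $G_0\cap G_e$ in $G_e/F_e$ is infinite dihedral.
\item $F$ is infinite.
\item If $F$ is virtually cyclic, some $\Sigma_k$ has a corner reflector.
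\end{enumerate}
\end{thm}

Assertion (2) follows at once from Lemma \ref{dual} and Theorem \ref{weid}, applied to the trees $U_k$. Assertions (1) and (3) are proved in the next two sections.

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{obstr}]
Let $Q=G_v$ be a non-slender flexible vertex stabilizer of a JSJ tree $T$. It is finitely generated. Consider its splittings over groups of $\cala$, relative to the incident edge stabilizers and to the conjugates of groups of $\calh$ contained in $Q$. By \cite[Lemmas 4.12 and 4.13, Corollary 4.14]{GL}, they extend to refinements of $T$, universal ellipticity has the same meaning in $Q$ and in $G$, and $Q$ is totally flexible. If $v$ is not QH with fiber in $\calf$, there is therefore a tower in $Q$.

Assumption (1) contradicts Theorem \ref{obstr}(1), applied to $G_0\cap Q$. Under Assumption (2) the fiber is finite, which contradicts Theorem \ref{obstr}(2). Under Assumption (3) the fiber is virtually cyclic. The preimage in $Q_k$ of a finite subgroup of $\pi_1(\Sigma_k)$ is then torsion-free and virtually cyclic, hence cyclic. So there is no corner reflector, which contradicts Theorem \ref{obstr}(3).

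Now assume (4). Refine $T$ at $v$ using $U_k$, and collapse the edges of $T$. This gives a $G$-tree with at least $k$ orbits of edges. It is proper: a vertex stabilizer of $U_k$ fixes no edge of $U_k$, and fixes no edge of $T$ because it is not universally elliptic. By \cite{BF}, there is a bound for the number of orbits of edges of reduced trees with small edge stabilizers on which a given finitely presented group acts. Proper trees are reduced in the sense of \cite{BF}, so we have a contradiction.
\end{proof}

\section{Killing the fiber}\label{s_mirror}

We prove Theorem \ref{obstr}(1). Suppose that the image of $G_0\cap G_e$ in $G_e/F_e$ is torsion-free for every edge $e$ of every $U_k$. By passing to a smaller subgroup we may assume that $G_0$ is normal. Put $F^0=F\cap G_0$ and $F_e^0=F_e\cap G_0$, and note that $F^0\lhd Q_k$.

Let $\caln\subset G_0$ be the normal closure of $F^0$ in $G$. The \emph{length} $|x|$ of $x\in\caln$ is the least $m$ such that $x$ is a product of $m$ conjugates of elements of $F^0$. We call $x\in\caln$ \emph{stray} if it belongs to $G_e\setminus F_e^0$ for an edge $e$ of some $U_k$. By assumption it then has infinite order in $G_e/F_e$. Recall that edges of $R_k$ are edges of $U_{k+1}$.

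\begin{lem}\label{planar}
Let $x\in\caln\cap Q_k$, with $x\notin F^0$. If no stray element is shorter than $x$, then $x$ is conjugate to a stray element which fixes an edge of $R_k$.
\end{lem}

\begin{proof}
Let $X$ be a graph of spaces realizing $R_k/G$, and let $X_q$ be the vertex space with fundamental group $Q_k$. Put $m=|x|\ge1$. A \emph{diagram} is a map from a disc with at most $m$ holes to $X$, transverse to the edge spaces, such that:
\begin{itemize}
\item the outer boundary maps to $X_q$ and represents the conjugacy class of $x$ in $Q_k$;
\item each inner boundary maps to a vertex space and represents a conjugate of an element of $F^0$;
\item an inner boundary mapping to $X_q$ represents an element of the subgroup $F^0\subset\pi_1(X_q)$.
\end{itemize}
An expression of $x$ of length $m$ gives a diagram, with all inner boundaries mapping to $X_q$. The preimage of the edge spaces is a finite union of disjoint circles. Choose a diagram with as few circles as possible.

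A circle $c$ represents an element $y$ of an edge group $G_\eps$. If $c$ encloses $j$ holes, then $y\in\caln$ and $|y|\le j$. If $j=0$, then $y=1$, and one removes $c$ by redefining the map on a disc. Suppose that $j\ge1$ and $y\in F^0_\eps$. Delete the inside of a curve running parallel to $c$ just outside it, and push this curve into the adjacent vertex space. The number of holes does not increase, and the conditions on the new hole hold by (T4). We get a diagram with fewer circles.

By minimality, every circle thus represents a stray element. Such an element has length at least $m$, so every circle encloses all the holes. If there were no circle, $x$ would lie in the normal closure of $F^0$ in $Q_k$, which is $F^0$. So there is an outermost circle. It bounds an annulus with the outer boundary, and $x$ is conjugate to the element that it represents.
\end{proof}

\begin{lem}\label{inj}
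For every $k$, one has $\caln\cap Q_k=F^0$.
\end{lem}

\begin{proof}
By Lemma \ref{planar}, it is enough to show that there is no stray element. Suppose otherwise, and choose one, $x$, of minimal length. After conjugating, $x$ fixes an edge $e$ of some $U_k$, with $G_e\subset Q_k$ and $F_e=F$, and $x$ has infinite order modulo $F$. By (T2) and Lemma \ref{fiber}, it is hyperbolic in $V_k$. But it fixes an edge of $R_k$ by Lemma \ref{planar}, so it is elliptic in $V_k$.
\end{proof}

Since $\caln$ is generated by elements which are elliptic in $R_k$, the quotient $R_k/\caln$ is a tree. The group $G/\caln$ acts on it, and the stabilizers are the images of the stabilizers in $G$. By Lemma \ref{inj}, the image of $q_k$ has stabilizer $Q_k/F^0$. It is a QH vertex with orbifold $\Sigma_k$ and fiber $F/F^0$, of order at most $[G:G_0]$.

By Lemma \ref{dual}, the family $\call_k$ defines a proper $(2,2[G:G_0])$-acylindrical action of $G/\caln$ with at least $k$ orbits of edges. As $G/\caln$ does not depend on $k$, this contradicts Theorem \ref{weid}. Assertion (1) of Theorem \ref{obstr} is proved.

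\section{Virtually cyclic fibers}\label{s_vc}

We now prove Theorem \ref{obstr}(3). Consider a tower with $F$ infinite and virtually cyclic, and let $G$ be generated by $n$ elements. We show that all but boundedly many vertex groups of $R_k/G$ are swallowed by later orbifolds. We then kill the remaining ones.

\subsection{Good vertices}

\begin{dfn}[Good vertex]
A vertex $x$ of $R_k$ is \emph{good} if $G_x$ has a normal subgroup $Z$ which is contained with finite index in $F_\eps$ for every edge $\eps$ incident to $x$.
\end{dfn}

Translates of $q_k$ are good.

\begin{lem}\label{fewbad}
The number of orbits of vertices of $R_k$ which are not good is bounded by a constant $\beta$ independent of $k$.
\end{lem}

\begin{proof}
Call two edges $e,e'$ of $R_k$ equivalent if $F_e$ and $F_{e'}$ are commensurable, that is, have infinite intersection. In that case $F_e\cap F_{e'}$ fixes any edge $e''$ between them. It has finite image in $G_{e''}/F_{e''}$ by Lemma \ref{fiber}, so $e''$ is equivalent to $e$. Equivalence classes thus form subtrees, called \emph{cylinders}. By (T1) and (T4) there is one orbit of cylinders. Call a vertex \emph{mixed} if it lies in at least two of them.

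Let $T_c$ be the bipartite tree whose vertices are the cylinders and the mixed vertices, with adjacency given by inclusion. It is minimal because $R_k$ is. The stabilizer of a segment of length 5 in $T_c$ fixes three consecutive mixed vertices, hence two inequivalent edges $e,e'$ of $R_k$. These are not twins in $U_{k+1}$. By Lemma \ref{dual}, the finite group $F_e\cap F_{e'}$ has index at most 4 in $G_e\cap G_{e'}$. So $T_c$ is $(4,4C_0)$-acylindrical, where $C_0$ bounds the order of finite subgroups of $F$.

If the cylinder vertices of $T_c$ are redundant, there are at most two orbits of edges. If not, erasing redundant vertices at most halves the number of orbits of edges. Theorem \ref{weid} therefore bounds the number of orbits of mixed vertices.

Next, $G$ maps onto the free product of the quotients of the vertex groups of $R_k/G$ by the normal closures of their incident edge groups. By Grushko's theorem, at most $n$ of these quotients are non-trivial.

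It remains to check that $x$ is good if it is not mixed and $G_x$ is normally generated by incident edge stabilizers. Let $a$ have infinite order in the fiber of an incident edge. Every $g\in G_x$ satisfies a relation $ga^pg\m=a^{p'}$ with $p,p'\ne0$, and $g\mapsto|p'/p|$ is a homomorphism. It is trivial on each incident $G_\eps$, because $G_\eps$ normalizes a cyclic subgroup of finite index in $F_\eps$. So it is trivial on $G_x$. Since $G_x$ is finitely generated, some $\grp{a^p}$ is normal in $G_x$. There are finitely many $G_x$-orbits of incident edges, so after replacing $p$ by a multiple we can take $Z=\grp{a^p}$.
\end{proof}

For $l>k$, the tree $U_l$ collapses onto $R_k$. By (T3), an edge of $R_l$, viewed in $U_{l+1}$, is collapsed in $U_l$. It is therefore mapped to a vertex of $R_k$, and we say that it \emph{lies over} this vertex.

\begin{lem}\label{swallow}
If $x$ is a good vertex of $R_k$, then for $l$ large no edge of $R_l$ lies over $x$.
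\end{lem}

\begin{proof}
Let $Y_l\subset U_l$ be the preimage of $x$. The action of $G_x$ on $Y_l$ is proper, since $U_l$ is proper.

Let $e$ be an edge of $Y_l$, and let $\tau\subset U_l$ be the subtree formed by the edges coming from the same translate of $q_l$ as $e$. All edges of $\tau$ have fiber $F_e$. As $\tau$ meets every orbit of edges of $U_l$, it contains edges which survive in $R_k$. One which is closest to $e$ maps to an edge $\eps$ incident to $x$, and $F_e=F_\eps$.

So $Z$ is contained in $F_e$, with index bounded by a constant $C$ independent of $e$ and $l$. Thus $G_x/Z$ acts on $Y_l$, and this action is $(2,2C)$-acylindrical by Lemma \ref{dual}. By Theorem \ref{weid}, the number of edges of $Y_l/G_x$ is bounded. This number is non-decreasing in $l$, and it increases from $l$ to $l+1$ whenever an edge of $R_l$ lies over $x$.
\end{proof}

\subsection{Filling the boundary}

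Assume that no orbifold of the tower has a corner reflector, and fix $k$. Let $R'$ be obtained from $R_k$ by collapsing all edges whose endpoints are both good. Let $q'$ be the image of $q_k$, and $G'$ its stabilizer. The graph $R'/G$ has at most $\beta$ vertices besides $q'$, each edge joins one of them to $q'$, and its first Betti number is at most $n$. So it has at most $\beta+n$ edges.

By Lemma \ref{swallow}, we can choose $l>k$ such that the preimage of $q'$ in $U_{l+1}$ contains no edge of $R_l$. This preimage maps to a single vertex of $R_l$, which is fixed by $Q_k$ and is therefore $q_l$. The edges of $R'$ are edges of $U_l$, so they are dual to geodesics of $\call_l$. It follows that $G'/F=\pi_1(\Sigma')$, where $\Sigma'$ is a component of $\Sigma_l$ cut along these geodesics, and that the edge groups incident to $q'$ map onto boundary subgroups of $\Sigma'$. The orbifold $\Sigma'$ has no corner reflector. It contains the geodesics dual to the edges of $U_k$, so $k\le c\,|\chi(\Sigma')|$ by Lemma \ref{euler}(2).

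The quotient of $\pi_1(\Sigma')$ by the normal closure of these incident edge groups is a quotient of $G$. It is the fundamental group of an orbifold $\Sigma''$, obtained by modifying $\Sigma'$ at no more than $\beta+n$ boundary components:
\begin{itemize}
\item To kill a boundary circle, one glues in a disc. This adds 1 to $\chi$.
\item To kill a boundary segment, one kills the reflections in the one or two adjacent mirrors. As there is no corner reflector, each such mirror is an arc with both endpoints on the boundary. Killing its reflection amounts to declaring it part of the boundary, which adds $1/2$ to $\chi$.
\end{itemize}
So $\chi(\Sigma'')\le\chi(\Sigma')+\beta+n$. If $\chi(\Sigma'')<0$, then $\Sigma''$ is hyperbolic and $|\chi(\Sigma'')|<n$ by Lemma \ref{euler}(1). In all cases $|\chi(\Sigma')|\le\beta+2n$, so $k\le c(\beta+2n)$. As $k$ is arbitrary, this is a contradiction. The proof of Theorem \ref{obstr} is complete.

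\section{Flexible groups which are not quadratically hanging}\label{s_ex}

In this section we prove Theorem \ref{counter}. We construct a finitely generated group $L$ which is isomorphic to the amalgam of itself with a QH group, and then control its actions on trees. We use the following theorem.

\begin{thm}[{\cite[Corollary 1.2]{Osi}}]\label{osin}
Every countable torsion-free group embeds in a torsion-free 2-generated group with exactly two conjugacy classes.
\end{thm}

Such a group is simple. Each of its elements is conjugate to its square, hence elliptic in every tree. Being finitely generated, the group has property (FA): it fixes a point in every tree.

\subsection{The pieces}

Let $\grp b$ be cyclic of order 3 if $d=1$, and infinite cyclic if $d=2$. Let $K=\grp b\rtimes\grp\rho$, where $\rho$ has infinite order and $\rho b\rho\m=b\m$. Put
$$a=\rho^2,\qquad F=\grp{b^3,a}\simeq\Z^d,\qquad E=\grp{b^3,\rho}.$$
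The group $F$ is normal in $K$ and centralized by $b$, and $K/F\simeq S_3$. The group $E$ is torsion-free and contains $F$ with index 2. One has $K=\grp{E,bEb\m}$.

Let $E'$ be a copy of $E$, and let $r\in E'$ be the copy of $\rho$. Define
$$B=E*_FE'\ \subset\ P=K*_FE'.$$
Let $\theta:B\to P$ be the embedding equal to conjugation by $b$ on $E$, and to the identity on $E'$.

The group $P/F=S_3*\Z/2$ is the fundamental group of a hyperbolic pentagon. Two of its sides are mirrors meeting at an angle $\pi/3$, with reflections $\rho$ and $b\rho b\m$. The side opposite this corner is a mirror with reflection $r$. The last two sides are boundary segments, with groups $B/F$ and $\theta(B)/F$.

Next consider
$$W=\grp{w,\rho,z\mid w^2=\rho^3=z^7=w\rho z}.$$
This is the fundamental group of a Brieskorn homology sphere \cite{Mil}. It is perfect and torsion-free, its center is the infinite cyclic group $\grp{\rho^3}$, and the quotient by the center is the $(2,3,7)$ triangle group. In particular $W$ is not small. With $a=\rho^2$, we have
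\begin{equation}\label{genW}
a^3\text{ is central in }W,\qquad W=\grp{a,waw\m}.
\end{equation}
Indeed, modulo the center $\grp{a,waw\m}=\grp{\rho,w\rho w\m}$ has index at most 2, so it is the whole triangle group. A subgroup of $W$ with this property contains $[W,W]=W$.

Use Theorem \ref{osin} to embed $E*_{\grp\rho}W$ in a group $M$, and choose $t\in M$ with $t\m at=a^3$. Let $N$ be a copy of $M$, with a bar denoting copies of elements and subgroups. Define
$$\Lambda=E'*_FM*_{a=\bar a}N.$$
This group is finitely generated and contains $B$.

\subsection{A direct limit}

Given a group $X$ containing $B$, let $X^+=P*_BX=K*_EX$. We view $X^+$ as a group containing $B$ by means of $\theta$, so the operation may be iterated.

\begin{lem}\label{phi}
There is an epimorphism $\varphi:\Lambda\to\Lambda^+$ which extends $\theta$.
\end{lem}

\begin{proof}
Consider three copies of $(W,a,w)$ in $\Lambda$:
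$$\begin{array}{lll}
W_1=\bar t^{\,-2}\,\overline W\,\bar t^{\,2}\subset N,& a_1=a^9,& g_1=\bar t^{\,-2}\bar w\,\bar t^{\,2};\\[2pt]
W_2=rt\m Wtr\m\subset rMr\m,\quad& a_2=a^3,\quad& g_2=rt\m wtr\m;\\[2pt]
W_3=W\subset M,& a_3=a,& g_3=w.
\end{array}$$
By (\ref{genW}), the element $g_i\in W_i$ commutes with $a_i^3$. Hence
\begin{equation}\label{genWi}
W_i=\grp{a_i,g_ia_ig_i\m},\qquad a_i\text{ commutes with }g_j\text{ for }j>i,
\end{equation}
and $g=g_1g_2g_3$ commutes with $a^{27}$. Put $h=(bt^3b\m)\,g\,\bar t^{\,-3}\in\Lambda^+$. Since $b$ commutes with $a$, so does $h$. We can thus define $\varphi$ as the identity on $E'$, conjugation by $b$ on $M$, and conjugation by $h$ on $N$. It extends $\theta$.

The image $I$ of $\varphi$ contains $E'$ and $bMb\m$. It contains $hNh\m$, hence $gNg\m$. Suppose by induction that $g_1,\dots,g_{i-1}\in I$. Then $I$ contains the conjugate of $N$ by $g_i\cdots g_3$. As $a_i\in N$, it follows from (\ref{genWi}) that $g_ia_ig_i\m\in I$. Since also $a_i\in I$, we get $W_i\subset I$, and in particular $g_i\in I$.

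So $I$ contains $g$ and $W$. It therefore contains $N$ and $\rho$, hence $K=\grp{\rho,bEb\m}$. Finally it contains $b$, hence $M$.
\end{proof}

Put $\Lambda_0=\Lambda$ and $\Lambda_{k+1}=\Lambda_k^+$. Thus
$$\Lambda_k=Q_k*_{B_k}\Lambda,\qquad Q_k=P_1*_{B_1}P_2*\dots*_{B_{k-1}}P_k,$$
where the $P_i$ and $B_i$ are copies of $P$ and $B$. We write $B_0=\theta(B)\subset P_1$. The group $Q_k/F$ is the fundamental group of the orbifold $\Sigma_k$ obtained by gluing $k$ pentagons in a row. Its two boundary segments correspond to $B_0$ and $B_k$. The groups $B_1,\dots,B_{k-1}$ are groups $Q_\gamma$ for geodesics $\gamma$ of $\Sigma_k$.

The identity of $Q_k$ and the map $\varphi$ on the last factor define an epimorphism $\Lambda_k\to\Lambda_{k+1}$. Let $L$ be the direct limit. It is a quotient of $\Lambda$, so it is finitely generated. Amalgamation commutes with direct limits, so for every $k$ we have
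$$L=Q_k*_{B_k}L_k,$$
where $L_k$ is the image of the last factor of $\Lambda_k$. This group is generated by $E'$ and the images $M_k,N_k$ of $M,N$. These images contain $a\ne1$, so they are isomorphic to the simple group $M$. If $d=2$, all the groups $\Lambda_k$ are torsion-free, and so is $L$.

\subsection{Actions on trees}

\begin{lem}\label{halve}
If $L$ acts on a tree $S$ with small edge stabilizers, then $L_k$ is elliptic for $k$ large.
\end{lem}

\begin{proof}
The groups $M_k$ and $N_k$ have property (FA) and are not small, so they fix unique vertices $\mu_k$ and $\nu_k$. Fix $k$, and use the notation of Lemma \ref{phi} for the copy of $\Lambda^+$ in $\Lambda_{k+1}$. Then $M_k=bM_{k+1}b\m$ and $N_k=hN_{k+1}h\m$. Writing $\mu=\mu_{k+1}$ and $\nu=\nu_{k+1}$, we get
$$\dist(\mu_k,\nu_k)=\dist(b\mu,h\nu)=\dist(b\mu,g\nu).$$

Consider the points $p_0=b\mu$, $p_1=\nu$, $p_2=r\mu$, $p_3=\mu$, $p_4=\nu$. They are all fixed by $a$, and $W_i$ fixes $p_i$ for $1\le i\le3$. For such an $i$, the segment $[p_{i-1},p_i]$ is fixed by $a_i$. The segment $[p_i,\,g_i\cdots g_3\nu]$ is fixed by $g_ia_ig_i\m$, by (\ref{genWi}). Their intersection is fixed by $W_i$, which is not small, so it is reduced to $p_i$. Therefore
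$$\dist(p_{i-1},\,g_i\cdots g_3\nu)=\dist(p_{i-1},p_i)+\dist(p_i,\,g_{i+1}\cdots g_3\nu).$$
Adding these three equalities gives
\begin{align*}
\dist(\mu_k,\nu_k)&\ge\dist(\nu,r\mu)+\dist(r\mu,\mu)+\dist(\mu,\nu)\\
&\ge2\max\{\dist(\mu_{k+1},\nu_{k+1}),\,\dist(\mu_{k+1},r\mu_{k+1})\}.
\end{align*}
Distances are integers, so $\mu_k=\nu_k=r\mu_k$ for $k$ large. This point is fixed by $L_k=\grp{r,M_k,N_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Use Theorem \ref{osin} to embed the torsion-free group $B_0$ in a group $H$, and put $G=H*_{B_0}L$. For every $k\ge1$ we have
$$G=H*_{B_0}Q_k*_{B_k}L_k,$$
and $Q_k$ is a QH vertex group with fiber $F\simeq\Z^d$. The trees dual to geodesics of $\Sigma_k$ have edge stabilizers in $\VPC_{\le d+1}\subset\cala$. By Lemma \ref{qh}(3), no group $Q_\gamma$ is universally elliptic. In particular $L$ is not universally elliptic.

The Bass--Serre tree of $H*_{B_0}L$ is universally elliptic, because $H$ has property (FA). To see that it is a JSJ tree, let $S$ be any universally elliptic tree. We must show that $L$ is elliptic in $S$. By Lemma \ref{halve}, some $L_k$ with $k\ge1$ is elliptic. So are its subgroups $F$ and $B_k$, and so is $B_0$.

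If $Q_k$ is not elliptic, some $Q_\gamma$ fixes an edge of $S$ by Lemma \ref{qh}(2). If $Q_k$ is elliptic but $L$ is not, then $B_k$ fixes the segment joining the fixed sets of $Q_k$ and $L_k$, and $B_k$ is a group $Q_\gamma$ for a geodesic of $\Sigma_{k+1}$. Both cases contradict the universal ellipticity of $S$. This proves (1).

For (2), the group $L$ contains $W$, so it is not small. In a hyperbolic orbifold group, an element conjugate to its square has finite order. Since $M$ is simple and torsion-free, any homomorphism from $L$ to such a group kills $M_0$ and $N_0$. Its image is then generated by the image of $r$, and has order at most 2 because $r^2=a$.
\end{proof}

\end{document}
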